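# A short proof of the multi-body Dobrushin–Sokal criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumann proved a criterion for the non-vanishing of lattice gas partition functions with arbitrary complex multi-body interactions. We prove it at full strength in about a page. The key observation is that each factor in the criterion is the norm of multiplication by a single bond weight, so the product over bonds never has to be expanded. The same observation gives a short proof of Neumann's later theorem that the Mayer series converges absolutely under this criterion.

## 1. Introduction

### The theorem

Let $\mathbb X$ be a finite or countable set, and write $Y\Subset\mathbb X$ if $Y$ is a finite subset. For a function $u$ on $\mathbb X$, put $u^Y=\prod_{y\in Y}u(y)$. Empty products equal $1$. We abbreviate $\{x\}$ to $x$ in unions and differences.

Fix activities $z:\mathbb X\to\mathbb C$ and an interaction $W(X)\in\mathbb C$ for each $X\Subset\mathbb X$. For $Y,\Lambda\Subset\mathbb X$ and $x\notin\Lambda$, define
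$$
\kappa(Y)=\prod_{\varnothing\ne X\subseteq Y}W(X),\qquad
Z(\Lambda)=\sum_{Y\subseteq\Lambda}z^Y\kappa(Y),\qquad
Z(x,\Lambda)=\sum_{Y\subseteq\Lambda}z^{Y\cup x}\kappa(Y\cup x).
$$
When $Z(\Lambda)\ne0$, the *effective activity* is $\widehat z(x,\Lambda)=Z(x,\Lambda)/Z(\Lambda)$.

Fix $r:\mathbb X\to[0,1)$ and put $\alpha=r/(1-r)$, so that $r(1+\alpha)=\alpha$. For $w\in\mathbb C$ and $A\Subset\mathbb X$, let
$$
m(w,A)=\max\Big(\{|w|\}\cup\{1+|w-1|\,\alpha^T:\ \varnothing\ne T\subseteq A\}\Big).
$$

**Theorem 1** (Neumann [8, Theorem 2.1]). *Suppose that, for every $x\in\mathbb X$,*
$$
|z(x)|\prod_{A\Subset\mathbb X\setminus x}m\big(W(A\cup x),A\big)\le r(x).\tag{H}
$$
*Then, for all $\Lambda\Subset\mathbb X$ and $x\in\mathbb X\setminus\Lambda$, we have $|\widehat z(x,\Lambda)|\le r(x)<1$. Moreover, for all $\Lambda\Subset\mathbb X$,*
$$
0<(1-r)^\Lambda\le|Z(\Lambda)|\le(1+r)^\Lambda .
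$$

Condition (H) is exactly the condition of [8], with each bond $X\ni x$ written as $A\cup x$.

### Earlier results and proofs

For repulsive pair interactions, the theorem is due to Dobrushin [3] and Sokal [12]; see also Scott and Sokal [11]. For hypergraph independence polynomials of maximum degree $\Delta$, it gives the zero-free radius $\Delta^\Delta/(\Delta+1)^{\Delta+1}$ of Galvin, McKinley, Perkins, Sarantis and Tetali [5]. Bencs and Buys [1] obtained the optimal radius in that special case. Theorem 1 also improves the classical many-body criterion of Gallavotti and Miracle-Solé [4].

I know of three proofs of the general theorem, all due to Neumann.

1. The proof in [8, §4] generalises [1]. It interpolates between interactions, factorises correlations through boundary conditions, and derives a nonlinear recursion for effective activities. It then checks that (H) survives both interpolation and conditioning. It uses eight auxiliary statements, numbered 4.1–4.8.
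2. The proof in [8, §6] uses the Kirkwood–Salsburg hierarchy. It proves a uniqueness theorem, shows that a Picard iteration is independent of the choice of sites, and proves that the iteration converges. It bounds the kernel by a partition scheme for coverings. It uses statements 6.1–6.5 and the conditioning estimates 4.6–4.7.
3. The sequel [9] combines the hierarchy and the partition scheme with cluster expansions. It obtains the stronger conclusion stated as Theorem 2 below. Its introduction notes that the partition scheme can be avoided when $\alpha\ge1$, but calls it "so far necessary" for reaching the results with $\alpha<1$ by this route.

### What is new

The theorems are Neumann's, and the contribution here is their proof. The new step is the lemma in Section 2. It treats one bond at a time by the triangle inequality and works for all $\alpha\ge0$. It replaces both the partition scheme and the conditioning estimates.

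Theorem 1 then follows by looking at the largest weighted, unnormalised correlation. The proof needs no modified interactions, boundary conditions, Möbius inversion, uniqueness theorem or Picard iteration, and it invokes no outside result. Section 3, which is not needed for Theorem 1, derives the stronger theorem of [9] from the same lemma.

The other ingredients are classical. Identity (3) below is the Kirkwood–Salsburg equation [4, 10], left unexpanded. Estimating that equation in a weighted supremum norm is Ruelle's method [10, Chapter 4]. Submultiplicative norms were used for many-body interactions by Israel [6]. Bonds are also treated one at a time in [1, 5, 8], there by changing the model. The final site-by-site step is the usual one from [3].

## 2. Proof of Theorem 1

Fix $\Lambda\Subset\mathbb X$. The factors in (H) with $A\neq\varnothing$ are at least $1$, so any of them may be dropped. Thus, for every $x\in\mathbb X$,
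$$
|z(x)W(\{x\})|\ \le\ |z(x)|\prod_{A\subseteq\Lambda\setminus x}m\big(W(A\cup x),A\big)\ \le\ r(x).\tag{1}
$$

Let $\mathcal F$ be the algebra of complex functions of a configuration $Y\subseteq\Lambda$, with pointwise operations. For $S\subseteq\Lambda$, let $n_S\in\mathcal F$ be the indicator of $\{Y:Y\supseteq S\}$. Then $n_\varnothing=1$ and $n_Sn_A=n_{S\cup A}$. For $x\in\mathbb X$, put
$$
h_x=\prod_{A\subseteq\Lambda\setminus x}\Big(1+\big(W(A\cup x)-1\big)n_A\Big)\in\mathcal F .
$$
The factor indexed by $A$ equals $W(A\cup x)$ if $A\subseteq Y$, and equals $1$ otherwise. Hence
$$
\kappa(Y\cup x)=h_x(Y)\,\kappa(Y)\qquad\text{for }Y\subseteq\Lambda\setminus x.\tag{2}
$$

**Lemma.** *Let $p$ be a seminorm on $\mathcal F$ with $p(n_S)\le C\alpha^S$ for all $S\subseteq\Lambda$. Then*
$$
|z(x)|\,p(n_Sh_x)\le r(x)\,C\alpha^S\qquad\text{for all }S\subseteq\Lambda\text{ and }x\in\mathbb X .
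$$

*Proof.* Suppose that $f\in\mathcal F$ satisfies $p(n_Sf)\le c\,\alpha^S$ for all $S\subseteq\Lambda$. Let $g=(1+(w-1)n_A)f$, where $w\in\mathbb C$ and $A\subseteq\Lambda$.

* If $A\subseteq S$, then $n_Sg=w\,n_Sf$, so $p(n_Sg)\le|w|\,c\,\alpha^S$.
* If $A\not\subseteq S$, then $n_Sg=n_Sf+(w-1)n_{S\cup A}f$, so $p(n_Sg)\le\big(1+|w-1|\alpha^{A\setminus S}\big)c\,\alpha^S$. Here $A\setminus S\ne\varnothing$.

So $g$ satisfies the same bounds as $f$, with $c$ replaced by $m(w,A)\,c$. Start from $f=1$ and $c=C$, multiply in the factors of $h_x$ one at a time, and apply (1). ∎

*Proof of Theorem 1.* Fix $0<t<1$ and put
$$
\langle f\rangle=\sum_{Y\subseteq\Lambda}f(Y)\,t^{|Y|}z^Y\kappa(Y).
$$
Let $C$ be the least constant such that $|\langle n_S\rangle|\le C\alpha^S$ for all $S\subseteq\Lambda$. It exists even if $\alpha$ has zeros: if $\alpha^S=0$, then (1) gives $z(y)W(\{y\})=0$ for some $y\in S$, and so $\langle n_S\rangle=0$. We use the lemma with this $C$ and $p(f)=|\langle f\rangle|$.

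Let $S\subseteq\Lambda$ be non-empty and pick $x\in S$. The function $n_{S\setminus x}-n_S$ is the indicator of the configurations that contain $S\setminus x$ but not $x$. Adding $x$ maps these bijectively onto the configurations that contain $S$. Therefore, by (2),
$$
\langle n_S\rangle=t\,z(x)\,\big\langle(n_{S\setminus x}-n_S)\,h_x\big\rangle.\tag{3}
$$
The lemma and the identity $r(1+\alpha)=\alpha$ give
$$
|\langle n_S\rangle|\le t\,r(x)\,C\big(\alpha^{S\setminus x}+\alpha^S\big)=t\,C\alpha^S .
$$
This holds for every non-empty $S$, so the minimality of $C$ gives $C\le\max\{|\langle1\rangle|,\,tC\}$. Since $t<1$, it follows that $C\le|\langle1\rangle|$.

Now let $x\notin\Lambda$. The lemma with $S=\varnothing$ gives $|z(x)\langle h_x\rangle|\le r(x)|\langle1\rangle|$. Letting $t\uparrow1$ in these finite sums and using (2), we obtain
$$
|Z(x,\Lambda)|\le r(x)\,|Z(\Lambda)|.\tag{4}
$$
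Since $Z(\Lambda\cup x)=Z(\Lambda)+Z(x,\Lambda)$, this implies
$$
(1-r(x))\,|Z(\Lambda)|\le|Z(\Lambda\cup x)|\le(1+r(x))\,|Z(\Lambda)|
$$
for all $\Lambda\Subset\mathbb X$ and $x\notin\Lambda$. Starting from $Z(\varnothing)=1$ and adding one site at a time gives $0<(1-r)^\Lambda\le|Z(\Lambda)|\le(1+r)^\Lambda$. Dividing (4) by $|Z(\Lambda)|$ then gives $|\widehat z(x,\Lambda)|\le r(x)$. ∎

## 3. The same lemma bounds the Mayer series

Let $(\zeta_x)_{x\in\mathbb X}$ be commuting indeterminates, and put $Z_\Lambda(\zeta)=\sum_{Y\subseteq\Lambda}\zeta^Y\kappa(Y)$. This polynomial has constant term $1$, so it has a formal inverse and a formal logarithm
$$
\log Z_\Lambda(\zeta)=\sum_{\operatorname{supp}\nu\subseteq\Lambda}c_\nu\,\zeta^\nu .
$$
Here $\nu=(\nu_x)_{x\in\mathbb X}$ is a finitely supported multi-index, of degree $|\nu|=\sum_x\nu_x$. Setting variables equal to zero shows that $c_\nu$ is the same for every $\Lambda\supseteq\operatorname{supp}\nu$. In the notation of [9], $c_\nu=\varphi(\nu)/\nu!$, where $\varphi$ is the Ursell function.

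**Theorem 2** (Neumann [9, Theorem 2.1]). *Under* (H), *for every $x\in\mathbb X$,*
$$
\sum_\nu\nu_x\,|c_\nu|\,|z|^\nu\le\alpha(x)
\qquad\text{and}\qquad
\sum_{\nu:\ \nu_x=1}|c_\nu|\,|z|^\nu\le r(x).
$$

*Proof.* Fix $\Lambda\Subset\mathbb X$. For $f\in\mathcal F$ and $k\ge0$, define
$$
E(f)=Z_\Lambda(\zeta)^{-1}\sum_{Y\subseteq\Lambda}f(Y)\,\zeta^Y\kappa(Y),
\qquad
p_k(f)=\sum_{|\nu|<k}\big|[\zeta^\nu]E(f)\big|\,|z|^\nu ,
$$
where $[\zeta^\nu]$ extracts a coefficient. Each $p_k$ is a seminorm on $\mathcal F$.

We show by induction on $k$ that $p_k(n_S)\le\alpha^S$ for all $S\subseteq\Lambda$. This holds for $k=0$ because $p_0=0$. It holds for $S=\varnothing$ and every $k$ because $E(1)=1$. For $x\in S$, the bijection used for (3) gives $E(n_S)=\zeta_xE\big((n_{S\setminus x}-n_S)h_x\big)$. By the induction hypothesis and the lemma with $C=1$,
$$
p_{k+1}(n_S)=|z(x)|\,p_k\big((n_{S\setminus x}-n_S)h_x\big)\le r(x)\big(\alpha^{S\setminus x}+\alpha^S\big)=\alpha^S .
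$$
This completes the induction.

If $x\in\Lambda$, then $E(n_{\{x\}})=\zeta_x\,\partial_{\zeta_x}\log Z_\Lambda$. So $p_k(n_{\{x\}})\le\alpha(x)$ is the first claimed inequality, restricted to $|\nu|<k$ and $\operatorname{supp}\nu\subseteq\Lambda$.

If $x\notin\Lambda$, then $Z_{\Lambda\cup x}=Z_\Lambda\cdot(1+\zeta_xE(h_x))$ by (2). Hence $\zeta_xE(h_x)$ is the part of $\log Z_{\Lambda\cup x}$ of degree one in $\zeta_x$. The lemma gives $|z(x)|\,p_k(h_x)\le r(x)$. This is the second claimed inequality, restricted to $|\nu|\le k$ and $\operatorname{supp}\nu\subseteq\Lambda\cup x$.

All terms are non-negative, so taking the supremum over $k$ and $\Lambda$ removes the restrictions. ∎

Bounding successive Kirkwood–Salsburg approximations in this way is standard [2, 7]. The lemma supplies the multi-body estimate that the method requires.

## 4. Why the criterion has this form

Suppose that $\alpha>0$. The functions $n_S$ form a basis of $\mathcal F$, so we can define a norm by
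$$
\Big\|\sum_Sa_Sn_S\Big\|=\sum_S|a_S|\,\alpha^S .
$$
For this norm, with $f=1$ and $c=1$, both estimates in the proof of the lemma are equalities. As $S$ varies, $A\setminus S$ runs through all subsets of $A$. Hence
$$
m(w,A)=\max_{S\subseteq\Lambda}\frac{\|(1+(w-1)n_A)\,n_S\|}{\|n_S\|}.
$$
On a weighted $\ell^1$ space, this maximum is the operator norm of multiplication by the bond weight $1+(w-1)n_A$. So the product in (H) is exactly the product of the operator norms of the bonds at $x$. The kernel bound that [8] obtains from the partition scheme and the conditioning estimates follows because operator norms are submultiplicative.

## References

[1] F. Bencs and P. Buys, *Optimal zero-free regions for the independence polynomial of bounded degree hypergraphs*, Random Structures Algorithms **66** (2025), e70018.

[2] R. Bissacot, R. Fernández and A. Procacci, *On the convergence of cluster expansions for polymer gases*, J. Stat. Phys. **139** (2010), 598–617.

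[3] R. L. Dobrushin, *Estimates of semi-invariants for the Ising model at low temperatures*, Amer. Math. Soc. Transl. Ser. 2 **177** (1996), 59–81.

[4] G. Gallavotti and S. Miracle-Solé, *Correlation functions of a lattice system*, Comm. Math. Phys. **7** (1968), 274–288.

[5] D. Galvin, G. McKinley, W. Perkins, M. Sarantis and P. Tetali, *On the zeroes of hypergraph independence polynomials*, Combin. Probab. Comput. **33** (2024), 65–84.

[6] R. B. Israel, *High-temperature analyticity in classical lattice systems*, Comm. Math. Phys. **50** (1976), 245–257.

[7] S. Jansen and L. Kolesnikov, *Cluster expansions: necessary and sufficient convergence conditions*, J. Stat. Phys. **189** (2022), 33.

[8] J. P. Neumann, *A multi-body Dobrushin–Sokal criterion – Part I*, arXiv:2508.12078 (2025).

[9] J. P. Neumann, *A multi-body Dobrushin–Sokal criterion – Part II*, arXiv:2606.29404 (2026).

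[10] D. Ruelle, *Statistical Mechanics: Rigorous Results*, Benjamin, 1969; reprinted by World Scientific, 1999.

[11] A. D. Scott and A. D. Sokal, *The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma*, J. Stat. Phys. **118** (2005), 1151–1261.

[12] A. D. Sokal, *Bounds on the complex zeros of (di)chromatic polynomials and Potts-model partition functions*, Combin. Probab. Comput. **10** (2001), 41–77.
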